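# The Classification of Dirac Homogeneous Spaces in Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Robinson classified the homogeneous spaces of a Dirac Lie group by coisotropic subalgebras of its double, and Meinrenken extended this to all Dirac actions over a homogeneous base $H/K$. Both results concern Courant algebroids, which are the symplectic NQ-manifolds of degree $2$. We prove these classifications in every degree $n\ge2$, allowing the group $H$ to be graded. The double becomes an $L_\infty$-algebra with a shifted Poisson structure, and homogeneous spaces correspond to invariant coisotropic $L_\infty$-subalgebras. One condition on these, automatic in degree $2$, must be imposed in higher degree. We also classify the Dirac Lie groups of degree $n$, and prove a version of Drinfeld's theorem for arbitrary symplectic Q-groupoids.

# 1 Introduction

## 1.1 Classifications in Poisson and Dirac Geometry

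A Poisson Lie group $H$ determines a Manin triple $(\mathfrak d,\mathfrak g,\mathfrak h)$. Drinfeld [Dr] found that the Poisson homogeneous structures on $H/K$ correspond to the $K$-invariant Lagrangian subalgebras $\mathfrak l\subset\mathfrak d$ with $\mathfrak l\cap\mathfrak h=\mathfrak k$. This was carried over to Poisson groupoids by Liu, Weinstein and Xu [LWX], to multiplicative Dirac structures in $TH\oplus T^*H$ by Jotz [Jo], and to Poisson 2-groups by Lang and Liu [LL].

Li-Bland and Meinrenken [LM] defined Dirac Lie groups with an arbitrary ambient Courant algebroid. They classified them by triples $(\mathfrak d,\mathfrak g,\mathfrak h)_\beta$, where $\beta\in S^2\mathfrak d$ is invariant and $\mathfrak g$ is coisotropic. Robinson [Rob, Theorem 6.3.1] then showed that their homogeneous spaces over $H/K$ correspond to $K$-invariant coisotropic subalgebras $\mathfrak c\subset\mathfrak d$ with $\mathfrak c\cap\mathfrak h=\mathfrak k$.

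Robinson's definition includes a transitivity condition on the fibres, which Meinrenken [Mei, Theorem D] removed. He classified all Dirac actions over $H/K$ by $K$-equivariant Manin pairs $(\mathfrak n,\mathfrak u)$ with generators $\mathfrak k\subset\mathfrak u$, together with an equivariant morphism $\mathfrak n\to\mathfrak d$ that extends $\mathfrak k\hookrightarrow\mathfrak h$ and takes the dual metric to $\beta$.

## 1.2 Higher Courant Algebroids

Ševera [Sev] and Roytenberg [Roy2] placed Courant algebroids in an infinite sequence, the symplectic NQ-manifolds of degree $n$. Degree $1$ gives Poisson manifolds and degree $2$ gives Courant algebroids. Dirac structures become Lagrangian Q-submanifolds. Groupoids in this setting were considered by Mehta [Me1] and by Li-Bland and Ševera [LS], and Mehta [Me2] introduced homotopy Poisson Lie groups and their actions in every degree. To our knowledge, the classifications of [LM], [Rob] and [Mei] have not been extended past degree $2$.

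## 1.3 Homogeneous Spaces in Degree $n$, Results

The arguments in degree $2$ rely on the fibres being metrized vector spaces. In higher degree the fibres, the moment maps and the classifying subalgebras are all nonlinear. Section 3 gives two replacements for the linear algebra: a canonical symplectic realization of a coisotropic submanifold, and a test for the equation $\{\Theta,\Theta\}=0$ along a slice.

In Section 4 we attach a *Dirac Manin triple* $(\mathcal D,\mathcal G,\mathfrak h)$ to each Dirac Lie group of degree $n$. Here $\mathcal D$ is an $(n-1)$-term $L_\infty$-algebra, viewed as a Q-manifold. It carries a Poisson bracket of degree $-n$, an action of $H$, and contractions $\iota_\xi$ for $\xi\in\mathfrak h$. Section 5 proves the following.

**Theorem (Classification in Degree $n$).** *Let $n\ge2$. Let $H$ be a Lie group, or more generally a graded Lie group with coordinates in degrees $0,\dots,n-2$, and let $K$ be a closed Lie subgroup.*

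1. *The Dirac Lie group structures of degree $n$ on $H$ are classified by Dirac Manin triples $(\mathcal D,\mathcal G,\mathfrak h)$ of degree $n$.*
2. *The Dirac homogeneous spaces over $H/K$ are classified by the $K$-invariant coisotropic Q-submanifolds $\mathcal C\subset\mathcal D$ such that $T_0\mathcal C\cap\mathfrak h[1]=\mathfrak k[1]$ and $\iota_\kappa$ is tangent to $\mathcal C$ for all $\kappa\in\mathfrak k$.*
3. *All Dirac modules over $H/K$, with no transitivity condition on the fibres, are classified by $K$-equivariant Manin pairs of degree $n$ over a point, equipped with generators and a compatible Poisson Q-map to $\mathcal D$.*

For $n=2$ these are the theorems of Li-Bland–Meinrenken, Robinson and Meinrenken. Example 5.4.3 shows that the tangency condition in part 2 cannot be omitted in general. In Section 5.5 we treat actions of arbitrary symplectic Q-groupoids, and deduce Drinfeld's theorem for homotopy Poisson Lie groups.

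# 2 Preliminaries

## 2.1 N-Manifolds

An *N-manifold* is a manifold, its *body*, with a sheaf $\mathcal O$ of graded commutative algebras, locally freely generated over the smooth functions by finitely many coordinates of positive degree. Its *height* is the largest degree of a coordinate, and its dimension counts all coordinates. It is *pointlike* if the body is a single point $0$. Submanifolds are closed and embedded. The shift $V[k]$ raises the degrees of linear coordinates by $k$.

We write formulas using *points*, meaning maps from an auxiliary N-manifold whose functions are treated as constant parameters. Elements $h\in H$ and $\xi\in\mathfrak h$ of a graded Lie group and its Lie algebra are understood in this sense, so they have degree $0$ and produce no signs. For an action on $\mathcal X$ we put
$$h\cdot F=(h^{-1})^*F,\qquad \xi_{\mathcal X}F=\tfrac{d}{dt}\big|_0\exp(t\xi)\cdot F.$$

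Fix $n\ge2$. Unless stated otherwise, symplectic forms have degree $n$ and Poisson brackets have degree $-n$. We write $X_F=\{F,\cdot\}$, and a bar denotes the opposite bracket.

A *Poisson Q-manifold* is a Poisson N-manifold with a Poisson vector field $Q$ of degree $1$ such that $Q^2=0$. A *symplectic Q-manifold* has $Q=X_\Theta$, where $\Theta$ has degree $n+1$ and $\{\Theta,\Theta\}=0$.

We use four standard facts.

* **(F1)** A map which is a diffeomorphism of bodies, and has invertible differential along the body, is an isomorphism. An immersion of a pointlike manifold is an embedding.
* **(F2)** If a submanifold $T\subset F$ has the same body as $F$ and is complementary to an involutive distribution, there is a unique retraction $F\to T$ constant along that distribution. This is the Frobenius theorem [BCM].
* **(F3)** A symplectic vector field of degree $k>-n$ is $X_F$ for a unique $F$ of degree $n+k$ [Roy2]. It is tangent to a Lagrangian submanifold if and only if $F$ vanishes there.
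* **(F4)** A pointlike symplectic manifold with a Lagrangian $\Lambda$ is isomorphic to $T^*[n]\Lambda$, with $\Lambda$ as zero section [CS].

Suppose a group $H$ of height less than $n$ acts symplectically on $\mathcal X$ and preserves a Lagrangian $\mathcal L$ with the same body. Applying (F3) to a basis of $\mathfrak h$ gives a moment map $\nu:\mathcal X\to\mathfrak h^*[n]$, with $X_{\nu_\xi}=\xi_{\mathcal X}$. It is the only one vanishing on $\mathcal L$, and is therefore equivariant. We call it *the* moment map.

## 2.2 Courant Algebroids, Manin Pairs

**Definition 2.2.1.** Let $M$ have height at most $n-2$. A *Courant algebroid of degree $n$* over $M$ is a symplectic Q-manifold $\mathcal P$ with a submersion $\mathsf p:\mathcal P\to M$, which is a diffeomorphism on bodies, such that
$$\{f,f'\}=\{f,Qf'\}=0\qquad(f,f'\in\mathsf p^*\mathcal O(M)).$$
A *Dirac structure* is a Lagrangian Q-submanifold $\mathcal L$ on which $\mathsf p$ is a surjective submersion. We call $(\mathcal P,\mathcal L)$ a *Manin pair*, and write $\mathcal L_m=\mathcal L\cap\mathsf p^{-1}(m)$.

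If $M$ is an ordinary manifold, the two equations hold for degree reasons. Thus every symplectic Q-manifold is a Courant algebroid over its body. The bound on the height says that the standard example $T^*[n]T[1]M$ has the same body as $M$.

The vector fields $X_f$, for $f\in\mathcal O(M)$, commute and are tangent to the fibres of $\mathsf p$. Those of local coordinates have negative degree. They therefore integrate to a free fibrewise action $x\mapsto x+\alpha$ of $T^*[n]M$ by *translations*, where $x+df$ is the time-one flow of $X_f$. The equation $\{f,Qf'\}=0$ says that $\Theta$ is affine along translations:
$$\Theta(x+\alpha)=\Theta(x)-\langle\mathsf a(x),\alpha\rangle.\tag{2.1}$$
This defines the *anchor* $\mathsf a:\mathcal P\to T[1]M$.

The fibre $\mathsf p^{-1}(m)$ is coisotropic, and its null leaves are the translation orbits. Since $\mathcal L$ is transverse to the fibres, translation embeds $\mathcal L\times_MT^*[n]M$ in $\mathcal P$, and each $\mathcal L_m+T_m^*[n]M$ is Lagrangian.

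Suppose $H$ acts symplectically on $\mathcal P$, preserving $\mathcal L$, and $\mathsf p$ is equivariant. Then $\{f,\nu_\xi\}=-\xi_Mf$. If $\rho:\mathfrak h\to T_mM$ is the differential of the orbit map, this gives
$$\nu(x+\alpha)=\nu(x)+\rho^*\alpha.\tag{2.2}$$

## 2.3 Groupoids, Modules, Dirac Lie Groups

**Definition 2.3.1.** A *symplectic Q-groupoid* is a Lie groupoid $\mathsf s,\mathsf t:\mathcal A\rightrightarrows\mathcal A_0$ in N-manifolds, with a symplectic Q-structure for which $\omega$ and $\Theta$ are additive under multiplication.

A *Hamiltonian space* [MW] is a symplectic manifold $\mathcal P$ with an action along a map $J:\mathcal P\to\mathcal A_0$, such that the action map pulls $\omega_{\mathcal P}$ back to $\omega_{\mathcal A}+\omega_{\mathcal P}$. A *module* is a Hamiltonian space with a symplectic Q-structure satisfying
$$\Theta(gx)=\Theta(g)+\Theta(x).\tag{2.3}$$

As in the ungraded case [CDW], a dimension count shows that the units and the graph $\{x'=gx\}$ of the action are Lagrangian. The functions
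$$J^*\varphi(x')-\mathsf t^*\varphi(g),\qquad J^*\varphi(x)-\mathsf s^*\varphi(g),\qquad\Theta(x')-\Theta(g)-\Theta(x)$$
vanish on the graph, and hence so do their brackets. It follows that $\mathcal A_0$ is a Poisson Q-manifold, that $(\mathsf t,\mathsf s):\mathcal A\to\mathcal A_0\times\overline{\mathcal A}_0$ is a Poisson Q-map, and that $J$ is Poisson. It also follows that *any* function $\Theta$ on a Hamiltonian space satisfying (2.3) obeys
$$\{\Theta,J^*\varphi\}=J^*Q\varphi,\qquad\{\Theta,\Theta\}(gx)=\{\Theta,\Theta\}(x).\tag{2.4}$$

Until Section 5.5, $H$ is a graded Lie group of height at most $n-2$.

**Definition 2.3.2.** A *Dirac Lie group of degree $n$* is a Manin pair $(\mathcal A,\mathcal E)$ over $H$ such that $\mathcal A$ is a symplectic Q-groupoid, $\mathsf p$ is a groupoid morphism, and $\mathcal E\rightrightarrows\mathcal G$ is a *vacant* subgroupoid. Vacancy means that $(\mathsf p,\mathsf s):\mathcal E\to H\times\mathcal G$ is an isomorphism.

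A *Dirac module* is a Manin pair $(\mathcal P,\mathcal L)$ over an $H$-manifold $M$, with an $\mathcal A$-module structure such that
$$\mathsf p(gx)=\mathsf p(g)\mathsf p(x),\qquad J(\mathcal L)\subset\mathcal G,\qquad\mathcal E\cdot\mathcal L\subset\mathcal L.$$
It is a *Dirac homogeneous space* if $M=H/K$ and $J:\mathcal L_o\to\mathcal G$ is an immersion, where $o=eK$. Isomorphisms are required to cover the identity of the base.

*Remark 2.3.3.* For $n=2$ these are the notions of [LM] and [Rob], written in graded language; see [Sev], [Roy2], [Me1] and [LS] for the dictionary. In particular, the immersion condition is equivalent to Robinson's requirement that $\mathbb A/E$ act transitively on $\mathbb P/L$, by [Rob, Propositions 3.2.5 and 5.2.4]. Our proofs do not use the dictionary.

# 3 Realizations, Slices

## 3.1 Realizations of Coisotropic Submanifolds

Let $B$ be a pointlike Poisson manifold of height less than $n$, and let $\Lambda\subset B$ be coisotropic.

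**Definition 3.1.1.** A *realization* of $\Lambda$ is a pointlike symplectic manifold $\mathcal R$ containing $\Lambda$ as a Lagrangian, with a Poisson map $f:\mathcal R\to B$ extending the inclusion of $\Lambda$.

The next result is a graded version of the local theory of symplectic realizations [CDW]. Its linear case is [Rob, Theorem 3.2.6].

**Proposition 3.1.2.**

1. *A realization exists, and is unique up to a unique isomorphism. An action of a graded Lie group on $B$ preserving the bracket and $\Lambda$ lifts uniquely to it.*
2. *For each Poisson vector field $V$ tangent to $\Lambda$, there is a unique $F_V\in\mathcal O(\mathcal R)$ vanishing on $\Lambda$ such that $\{F_V,f^*\varphi\}=f^*V\varphi$ for all $\varphi$. In particular, a function that vanishes on $\Lambda$ and commutes with $f^*\mathcal O(B)$ is zero.*

*Proof.* By (F4) we may take $\mathcal R=T^*[n]\Lambda$. Choose coordinates $(x^i,z^a)$ on $B$ with $\Lambda=\{z=0\}$, and let $\pi_i$ be conjugate to $x^i$. We work by induction on the order in $\pi$. The $\pi_i$ have positive degree, so each induction terminates.

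Introduce parameters $\zeta_i,\eta_a$ such that $\ell=\zeta_ix^i+\eta_az^a$ has degree $n+1$. On $\mathcal O(\mathcal R)[\zeta,\eta]$, the operator $\delta=\{\zeta_ix^i,\cdot\}$ is the de Rham differential in the variables $\pi_i$, with $\zeta_i=\pm d\pi_i$. Hence a $\delta$-closed element of order $k$ which vanishes at $\pi=\zeta=0$ is $\delta$ of an element of order $k+1$.

Any map $f$ extending the inclusion has $f^*\ell=\zeta_ix^i+O(\pi)$. So if $F$ has leading term $F_k$ of order $k$, then
$$\{f^*\ell,F\}=\delta F_k+O(\pi^k).\tag{3.1}$$

*Existence.* Begin with any such $f$, and consider the biderivation
$$R(\varphi,\psi)=\{f^*\varphi,f^*\psi\}-f^*\{\varphi,\psi\}.$$
Let $R_k$ be the leading term of $R(\ell,\ell)$. Then all values of $R$ are $O(\pi^k)$. The two Jacobi identities give
$$\{f^*\ell,R(\ell,\ell)\}=-R(\ell,\{\ell,\ell\}),$$
so $\delta R_k=0$ by (3.1). Also $R_k$ vanishes at $\pi=\zeta=0$, because $\Lambda$ is coisotropic in both $\mathcal R$ and $B$. Thus $R_k=-2\delta\gamma$, with $\gamma$ of order $k+1$ and linear in $(\zeta,\eta)$. Replacing $f^*\ell$ by $f^*\ell+\gamma$ raises the order of $R$.

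*Uniqueness.* Let $f,f'$ both be Poisson, and let $\gamma=f'^*\ell-f^*\ell$ have leading term $\gamma_k$, where $k\ge1$. Then
$$2\{f^*\ell,\gamma\}+\{\gamma,\gamma\}=(f'^*-f^*)\{\ell,\ell\}=O(\pi^k).$$
Hence $\delta\gamma_k=0$, and $\gamma_k=\delta F$ with $F$ of order $k+1\ge2$. The symplectomorphisms $\exp(\pm X_F)$ fix $\Lambda$ pointwise, and composing $f$ with one of them raises the order of $\gamma$.

Now let $\phi$ be an automorphism of a realization. If $\phi^*-1$ takes values in $O(\pi^k)$, with $k\ge1$, then
$$\{f^*\ell,(\phi^*-1)F\}=(\phi^*-1)\{f^*\ell,F\}=O(\pi^k).$$
By (3.1), $\phi^*-1$ takes values in $O(\pi^{k+1})$. Hence $\phi$ is the identity. These arguments allow parameters, which gives the assertion about group actions.

*Part 2.* For $F=O(\pi)$, consider the derivation $D\varphi=f^*V\varphi-\{F,f^*\varphi\}$. It satisfies $D\{\ell,\ell\}=2\{D\ell,f^*\ell\}$, so the leading term of $D\ell$ is $\delta$-closed. This term vanishes at $\pi=\zeta=0$, since $V$ and $X_F$ are tangent to $\Lambda$. It can therefore be removed by correcting $F$.

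Finally, if $F=O(\pi)$ commutes with $f^*\ell$, its leading term is a $\delta$-closed function of positive order, and so is zero. ∎

## 3.2 Doubles, Slices

Let $B$ be any Poisson Q-manifold of height at most $n$. Define a function $\Xi$ of degree $n+2$ on $T^*[n+1]B$ by
$$\Xi\circ dS=QS-\tfrac12\{S,S\},\tag{3.2}$$
for all functions $S$ of degree $n+1$, with parameters. We call $(T^*[n+1]B,\Xi)$ the *double* of $B$.

This is the usual description by shifted multivector fields. Poisson Q-structures on $B$ correspond bijectively to functions $\Xi$ of degree $n+2$ which have only fibrewise linear and quadratic terms and satisfy $\{\Xi,\Xi\}=0$.

For a submanifold $\Lambda\subset B$ and $S\in\mathcal O^{n+1}(\Lambda)$, let $N(\Lambda,S)$ be the Lagrangian of all covectors along $\Lambda$ that restrict to $dS$.

**Definition 3.2.1.** The pair $(\Lambda,S)$ is *involutive* if $\Xi$ vanishes on $N(\Lambda,S)$, that is, if $N(\Lambda,S)$ is a Q-submanifold of the double.

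Extend $S$ to a function $\tilde S$ on $B$, and expand (3.2) at $\tilde S+\psi$, where $\psi|_\Lambda=0$. We find that $(\Lambda,S)$ is involutive exactly when
$$\Lambda\text{ is coisotropic},\qquad Q-X_{\tilde S}\text{ is tangent to }\Lambda,\qquad\big(Q\tilde S-\tfrac12\{\tilde S,\tilde S\}\big)\big|_\Lambda=0.\tag{3.3}$$

**Definition 3.2.2.** Let $J:\mathcal X\to B$ be a Poisson map, with $\mathcal X$ symplectic. A *slice* is a coisotropic submanifold $\mathcal S\subset\mathcal X$ with a symplectic reduction $r:\mathcal S\to\mathcal Y$, such that $(J,r)$ embeds $\mathcal S$ in $B\times\overline{\mathcal Y}$. We give $\overline{\mathcal Y}$ the differential $Q=0$.

Since $TJ$ is injective on the null directions of a slice, the vector fields $X_{J^*\varphi}$ span its normal bundle.

**Lemma 3.2.3.** *Let $\mathcal S$ be a slice, let $\Theta\in\mathcal O^{n+1}(\mathcal X)$, and put $S=\Theta|_{\mathcal S}$. Suppose that*
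$$\{\Theta,J^*\varphi\}=J^*Q\varphi\quad\text{along }\mathcal S\tag{3.4}$$
*for a family of functions $\varphi$ such that the $X_{J^*\varphi}$ span the normal bundle of $\mathcal S$. Then $(\mathcal S,S)$ is involutive in $B\times\overline{\mathcal Y}$ if and only if (3.4) holds for all $\varphi$ and $\{\Theta,\Theta\}|_{\mathcal S}=0$.*

*Proof.* Replace $J$ by the map $\mathcal X\times\overline{\mathcal Y}\to B\times\overline{\mathcal Y}$, and $\mathcal S$ by the graph of $r$. Functions on $\mathcal Y$ satisfy (3.4) trivially, and we add them to the family. In this way we may assume that $\mathcal S$ is Lagrangian. Its image in $B$ is then coisotropic, and the differentials of the family span $T^*\mathcal S$.

The function $\Theta-J^*\tilde S$ vanishes on $\mathcal S$, so its Hamiltonian vector field restricts to a vector field $V$ on $\mathcal S$. Equation (3.4) reads
$$V(\varphi|_{\mathcal S})=\big((Q-X_{\tilde S})\varphi\big)\big|_{\mathcal S}.$$
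As this holds on the family, it holds for all $\varphi$ exactly when $Q-X_{\tilde S}$ is tangent to $\mathcal S$. In that case, along $\mathcal S$,
$$\tfrac12\{\Theta,\Theta\}=\tfrac12\{\tilde S,\tilde S\}+VS=Q\tilde S-\tfrac12\{\tilde S,\tilde S\}.$$
The lemma now follows from (3.3). ∎

# 4 Dirac Lie Groups, Dirac Manin Triples

## 4.1 Triples and Unit Spaces

**Definition 4.1.1.** A *Dirac Manin triple $(\mathcal D,\mathcal G,\mathfrak h)$ of degree $n$* for $H$ consists of:

1. a pointlike Poisson Q-manifold $\mathcal D$ of height less than $n$, on which $H$ acts by automorphisms;
2. commuting Poisson vector fields $\iota_\xi$ of degree $-1$, linear and equivariant in $\xi\in\mathfrak h$, with $[Q_{\mathcal D},\iota_\xi]=\xi_{\mathcal D}$;
3. a coisotropic Q-submanifold $\mathcal G$, such that $\iota$ identifies $\mathfrak h[1]$ with a complement of $T_0\mathcal G$.

Let $\theta$ and $\mu$ be the tautological coordinates on $\mathfrak h[1]$ and $\mathfrak h^*[n]$. Put $\mu_\xi=\langle\xi,\mu\rangle$ and $\Phi=\langle\theta,\mu\rangle$. The flows of the $\iota_\xi$ identify $\mathcal D$ with $\mathcal G\times\mathfrak h[1]$, in such a way that $\iota_\xi\theta=\xi$. Thus $\iota_\xi\Phi=\mu_\xi$.

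**Definition 4.1.2.** Let $\mathcal G$ be a pointlike $H$-manifold of height less than $n$, and let $H$ act diagonally on $\mathcal A_0=\mathcal G\times\mathfrak h^*[n]$. We call $\mathcal A_0$ a *unit space* if it is equipped with a Poisson Q-structure and functions $c_h\in\mathcal O^{n+1}(\mathcal A_0)$, for $h\in H$, such that:

* **(U1)** $\mathcal O(\mathcal G)$ is closed under the bracket, $H$ preserves the bracket, and $X_{\mu_\xi}=\xi_{\mathcal A_0}$;
* **(U2)** $c_h$ is linear in $\mu$, and $Q\varphi$ is affine in $\mu$ for $\varphi\in\mathcal O(\mathcal G)$;
* **(U3)** $c_{hh'}=c_h+h\cdot c_{h'}$, and $\frac d{dt}\big|_0c_{\exp t\xi}=-Q\mu_\xi$;
* **(U4)** $hQh^{-1}=Q+X_{c_h}$, and $Qc_h+\frac12\{c_h,c_h\}=0$.

The two notions are related by a Legendre transform, of the kind used for Lie bialgebroids in [MX] and [Roy1].

**Proposition 4.1.3.** *Unit spaces correspond bijectively to Dirac Manin triples, in such a way that $\mathcal A_0$ and $\mathcal D$ have the same double.*

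*Proof.* Let $\mathcal Z=T^*[n+1]\mathcal G\times\mathfrak h[1]\times\mathfrak h^*[n]$. Write $\pi$ for the fibre coordinates of the first factor and $\lambda$ for its Liouville form. The forms
$$\lambda_{\mathcal A}=\lambda-d_\mu\Phi,\qquad\lambda_{\mathcal D}=\lambda+d_\theta\Phi=\lambda_{\mathcal A}+d\Phi\tag{4.1}$$
identify $\mathcal Z$ with $T^*[n+1]\mathcal A_0$ and with $T^*[n+1]\mathcal D$, and they define the same symplectic form.

1. Start with a unit space. Evaluate (3.2) on $\sigma-\Phi$, where $\sigma$ is a function on $\mathcal G$ and $\theta$ is a parameter:
$$\Xi(d\sigma,\theta,\mu)=Q\sigma-\tfrac12\{\sigma,\sigma\}+\{\Phi,\sigma\}-Q\Phi-\tfrac12\{\Phi,\Phi\}.\tag{4.2}$$
By (U1)–(U3), this is a combination over $\mathcal O(\mathcal G)$ of monomials of the types
$$\pi,\quad\theta\pi,\quad\theta\mu,\quad\theta\theta\mu,\quad\pi\pi,\quad\mu\pi.\tag{4.3}$$
The first four are linear in $(\pi,\mu)$ and the last two are quadratic. Hence $\Xi$ defines a Poisson Q-structure on $\mathcal D=\mathcal G\times\mathfrak h[1]$. The quadratic terms are free of $\theta$, so the $\iota_\xi$ are Poisson. Also $\Xi$ vanishes on the conormal bundle $\{\theta=\pi=0\}$ of $\mathcal G$, so $\mathcal G$ is a coisotropic Q-submanifold.

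2. Let $h$ act on $\mathcal Z$ by taking the graph of $dS$, for $S\in\mathcal O^{n+1}(\mathcal A_0)$, to that of $d(h\cdot S-c_h)$. This is an action by (U3). Comparing terms of order $2$, $1$ and $0$ in $S$ in (3.2), we see that $\Xi$ is invariant exactly when $H$ preserves the bracket and (U4) holds.

   By construction $h\cdot\lambda_{\mathcal A}=\lambda_{\mathcal A}+dc_h$. Since $c_h$ is linear in $\mu$, we also have
$$h\cdot\Phi=\Phi-c_h.\tag{4.4}$$
So the action preserves $\lambda_{\mathcal D}$, and is the cotangent lift of an action on $\mathcal D$. That action covers the one on $\mathcal G$, and is affine in $\theta$ with linear part $\mathrm{Ad}_h$. Hence $\iota$ is equivariant.

3. The linear terms of (4.2) give
$$Q_{\mathcal D}\sigma=Q\sigma|_{\mu=0}+\{\Phi,\sigma\},\qquad Q_{\mathcal D}\Phi=-Q\Phi-\tfrac12\{\Phi,\Phi\}.$$
Here $\mu$ is a parameter on the left, and the right sides are computed on $\mathcal A_0$. Applying $\iota_\xi$, we obtain
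$$[Q_{\mathcal D},\iota_\xi]\sigma=\{\mu_\xi,\sigma\},\qquad[Q_{\mathcal D},\iota_\xi]\Phi=Q\mu_\xi-\{\mu_\xi,\Phi\}.$$
The derivative of (4.4) is
$$\xi_{\mathcal D}\Phi=-\tfrac d{dt}\big|_0c_{\exp t\xi}-\xi_{\mathfrak h^*[n]}\Phi.$$
Comparing powers of $\theta$, we see that $[Q_{\mathcal D},\iota_\xi]=\xi_{\mathcal D}$ is equivalent to the last equations in (U1) and (U3). We have obtained a triple.

4. Conversely, start with a triple. By equivariance of $\iota$, the action of $H$ descends to $\mathcal G=\mathcal D/\mathfrak h[1]$, and is affine in $\theta$ with linear part $\mathrm{Ad}_h$. So (4.4) defines a cocycle $c_h$, linear in $\mu$.

   The relation $[Q_{\mathcal D},\iota_\xi]=\xi_{\mathcal D}$ shows that $Q_{\mathcal D}\sigma$ is affine in $\theta$ and that $Q_{\mathcal D}\theta$ is at most quadratic. Brackets of coordinates are independent of $\theta$, because the $\iota_\xi$ are Poisson. Finally, $Q_{\mathcal D}\theta$ and $\{\theta,\theta\}$ vanish on $\mathcal G$. Hence the function $\Xi$ of $\mathcal D$ contains only monomials of the types (4.3).

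   These are linear or quadratic in $(\pi,\theta)$, so $\Xi$ defines a Poisson Q-structure on $\mathcal A_0$. The list (4.3) gives the first condition in (U1) and the second in (U2). The equivalences in steps 2 and 3 give the remaining axioms. ∎

## 4.2 The Unit Space of a Dirac Lie Group

**Definition 4.2.1.** Let $\mathcal A_0$ be a unit space. An *$(\mathcal A_0,H)$-module* is a Manin pair $(\mathcal P,\mathcal L)$ over an $H$-manifold, together with:

1. a symplectic $H$-action preserving $\mathcal L$, for which $\mathsf p$ is equivariant;
2. an equivariant Poisson Q-map $J=(u,\nu):\mathcal P\to\mathcal G\times\mathfrak h^*[n]$, where $u$ is translation invariant and $\nu$ is the moment map.

We require that
$$h\cdot\Theta=\Theta+J^*c_h.\tag{4.5}$$

**Proposition 4.2.2.** *The units of a Dirac Lie group form a unit space, and its Dirac modules are the same as $(\mathcal A_0,H)$-modules.*

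*Proof.*

*Step 1: from Dirac modules to $(\mathcal A_0,H)$-modules.* Let $(\mathcal P,\mathcal L)$ be a Dirac module over $M$, for instance $(\mathcal A,\mathcal E)$ itself. The functions $f(\mathsf p(x'))-f(\mathsf p(g)\mathsf p(x))$ vanish on the graph of the action, so their flows preserve it. Thus
$$(g+\alpha_1)(x+\alpha_2)=gx+\alpha\tag{4.6}$$
whenever $(\alpha_1,\alpha_2)$ is the pullback of $\alpha$ under $H\times M\to M$.

The Lagrangian $\mathcal A_0$ lies in $\mathsf p^{-1}(e)$, so it is translation invariant. Vacancy gives $\mathcal E_e=\mathcal G$. Hence $\mathcal A_0$ contains the Lagrangian $\mathcal G+\mathfrak h^*[n]$, and is equal to it. The manifold $\mathcal G$ has height less than $n$, since it embeds in the pointlike symplectic reduction of $\mathsf p^{-1}(e)$.

Taking one factor in (4.6) to be a unit gives, with $h=\mathsf p(g)$,
$$J(x+\alpha)=J(x)+\rho^*\alpha,\quad\mathsf t(g+\alpha)=\mathsf t(g)+R_h^*\alpha,\quad\mathsf s(g+\alpha)=\mathsf s(g)+L_h^*\alpha.$$
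In particular $u=\mathrm{pr}_{\mathcal G}\circ J$ is translation invariant.

These formulas and (4.6) show that $\mathcal E+T^*[n]H$ is a subgroupoid, which $(\mathsf p,\mathsf s)$ maps isomorphically to $H\times\mathcal A_0$. Denote its elements by $b(h,z)$. We obtain an $H$-action on $\mathcal A_0$, which is the product of an action on $\mathcal G$ and the coadjoint action, and an $H$-action
$$hx=b(h,J(x))\,x$$
on $\mathcal P$. The latter preserves $\mathcal L$ and makes $\mathsf p$ and $J$ equivariant. It is symplectic because $\mathcal E_h+T_h^*[n]H$ is Lagrangian. Equation (2.3) gives (4.5), with $c_h(z)=\Theta(b(h^{-1},z))$. This function is linear in $\mu$ by (2.1).

The identity $(hg)x=h(gx)$ shows that $(\xi_{\mathcal P},\xi_{\mathcal A},0)$ is tangent to the graph of the action. By (F3), $\nu^{\mathcal P}(gx)=\nu^{\mathcal A}(g)$. By (2.2), $\nu^{\mathcal A}$ restricts to $\mu$ on the units. Hence $\nu^{\mathcal P}=\mu\circ J$.

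To check the axioms of a unit space, take $\mathcal P=\mathcal A$, so that $J^*=\mathsf t^*$ is injective. The algebra $\mathsf t^*\mathcal O(\mathcal G)$ consists of the elements of $\mathsf t^*\mathcal O(\mathcal A_0)$ that commute with $\mathcal O(H)$. It is therefore closed under the bracket, which completes (U1). For $f,f'\in\mathcal O(H)$ and $\varphi\in\mathcal O(\mathcal G)$,
$$\{f,\{f',Q\mathsf t^*\varphi\}\}=\{\{f,\{f',\Theta\}\},\mathsf t^*\varphi\}=0,$$
which completes (U2). Axioms (U3) and (U4) follow from (4.5) and $\{h\cdot\Theta,h\cdot\Theta\}=0$.

*Step 2: recovering the groupoid action.* There is a second $H$-action on $\mathcal A$, written $gh^{-1}=g\,b(h,\mathsf s(g))^{-1}$. It is conjugate to the first by inversion, so it has moment map $-\mu\circ\mathsf s$ and takes $\Theta$ to $\Theta-\mathsf s^*c_h$. The units satisfy $h1_zh^{-1}=1_{hz}$.

Let $(\mathcal P,\mathcal L)$ be an $(\mathcal A_0,H)$-module. The fibre product $F=\mathcal A\times_{\mathcal A_0}\mathcal P$ is a coisotropic Q-submanifold of $\mathcal A\times\mathcal P$. Its null distribution is spanned by the Hamiltonian vector fields of the functions $J^*\varphi-\mathsf s^*\varphi$.

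For $\varphi=\mu_\xi$, these vector fields generate the action $(g,x)\mapsto(gh^{-1},hx)$. This action identifies $F$ with $H\times F_e$, where $F_e=\{\mathsf p(g)=e\}$. For $\varphi\in\mathcal O(\mathcal G)$, they span an involutive distribution on $F_e$. By dimension, it is complementary to the symplectic submanifold $\mathcal P\cong\{(1_{J(x)},x)\}$, which has the same body as $F_e$.

Call a map or a closed form on $F$ *basic* if it is $H$-invariant and is annihilated by the null vector fields. By (F2), there is a unique basic retraction $m:F\to\mathcal P$, and every basic object is the pullback under $m$ of its restriction to $\mathcal P$. Define $gx=m(g,x)$. The objects
$$\omega_{\mathcal A}+\omega_{\mathcal P},\qquad\Theta(g)+\Theta(x),\qquad\mathsf t(g),\qquad\mathsf p(g)\mathsf p(x)$$
are basic. This gives the module axioms other than associativity, and the compatibility with $\mathsf p$. The map $h^{-1}m(hg,x)$ is also a basic retraction, so $(hg)x=h(gx)$. Hence we recover the given $H$-action, and $\mathcal E\cdot\mathcal L=\mathcal L$.

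Any invariant retraction $F\to\mathcal P$ is a submersion. If it pulls $\omega_{\mathcal P}$ back to $\omega_{\mathcal A}+\omega_{\mathcal P}$, it is therefore basic. This proves uniqueness of the action. The same reasoning applies to $\mathcal A\times_{\mathcal A_0}\mathcal A\times_{\mathcal A_0}\mathcal P$ with its $H\times H$-action. There $(gg')x$ and $g(g'x)$ are two such retractions, so they agree. ∎

By Propositions 4.1.3 and 4.2.2, every Dirac Lie group has an associated Dirac Manin triple.

# 5 Dirac Homogeneous Spaces

Fix a triple $(\mathcal D,\mathcal G,\mathfrak h)$, its unit space $\mathcal A_0$, and a closed Lie subgroup $K\subset H$. We regard $\mathcal G$ as a Poisson $H$-manifold by (U1).

## 5.1 From Modules to Fibre Data

**Definition 5.1.1.** A *fibre datum* consists of a pointlike symplectic manifold $\mathcal Y$, a Lagrangian $\mathcal L_o\subset\mathcal Y$, a symplectic $K$-action preserving $\mathcal L_o$, and an equivariant Poisson map $u:\mathcal Y\to\mathcal G$. With $\nu^{\mathcal Y}$ the moment map, put
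$$\mathcal S=\{(y,\mu)\in\mathcal Y\times\mathfrak h^*[n]:\ \mu|_{\mathfrak k}=\nu^{\mathcal Y}(y)\},$$
and embed it in $\mathcal A_0\times\overline{\mathcal Y}$ by $(y,\mu)\mapsto(u(y),\mu,y)$.

A *potential* is a function $S\in\mathcal O^{n+1}(\mathcal S)$, affine on the fibres of $\mathcal S\to\mathcal Y$, such that $(\mathcal S,S)$ is involutive and
$$k\cdot S=S+c_k\quad(k\in K),\qquad S|_{\mathcal L_o\times0}=0.$$

**Proposition 5.1.2.** *The $(\mathcal A_0,H)$-modules over $H/K$ are classified by fibre data with a potential.*

*Proof.* We first disregard $\Theta$. Given a module, let $r:\mathsf p^{-1}(o)\to\mathcal Y$ be the quotient by the translations $T_o^*[n](H/K)=\mathrm{ann}(\mathfrak k)[n]$. The $K$-action and the map $u$ descend to $\mathcal Y$, and $\mathcal L_o$ embeds as a Lagrangian. This is a fibre datum.

By (2.2), the map $(r,\nu)$ identifies $\mathsf p^{-1}(o)$ with $\mathcal S$. Equivariance then gives
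$$\mathcal P=H\times_K\mathcal S,\qquad\mathcal L=H\times_K(\mathcal L_o\times0),\qquad J[h,y,\mu]=h\,(u(y),\mu).\tag{5.1}$$
The invariant form $\omega$ is determined by its pullback to $\mathcal S$ and by the moment map. Hence $\mathcal P$ is the induced space $(T^*[n]H\times\mathcal Y)/\!\!/K$ of [KKS].

Conversely, for any fibre datum the induced space is $H\times_K\mathcal S$, and (5.1) defines a Lagrangian and an equivariant map. The map $h\,u(y)$ on $T^*[n]H\times\mathcal Y$ is independent of the momenta, so it is Poisson and translation invariant. By (U1), $J$ is Poisson. Moreover $\mathcal S$ is a slice for $J$.

We now add $\Theta$. By (U3), restriction to $\mathcal S$ is a bijection from functions satisfying (4.5) to functions satisfying $k\cdot S=S+c_k$. Its inverse is
$$\Theta(hx)=S(x)+c_{h^{-1}}(J(x)).$$
As $c_h$ is linear in $\mu$, the function $\Theta$ is affine along translations exactly when $S$ is fibrewise affine. Likewise, $\Theta$ vanishes on $\mathcal L$ exactly when $S$ vanishes on $\mathcal L_o\times0$.

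Put $D(\varphi)=\{\Theta,J^*\varphi\}-J^*Q\varphi$. Differentiating (4.5) gives $D(\mu_\xi)=0$, and the vector fields $\xi_{\mathcal P}$ span the normal bundle of $\mathcal S$. By Lemma 3.2.3, $(\mathcal S,S)$ is involutive if and only if $\{\Theta,\Theta\}$ and all $D(\varphi)$ vanish along $\mathcal S$.

In that case they vanish everywhere. Indeed, (U4) gives $h\cdot D(\varphi)=D(h\cdot\varphi)$, so $D=0$. Then
$$h\cdot\{\Theta,\Theta\}=\{\Theta,\Theta\}+J^*\big(2Qc_h+\{c_h,c_h\}\big)=\{\Theta,\Theta\},$$
so $\{\Theta,\Theta\}=0$ as well. ∎

## 5.2 From Fibre Data to $\mathcal D$

Given a fibre datum, embed $\mathcal Y\times\mathfrak h[1]$ in $\mathcal D\times\overline{\mathcal Y}$ by $(y,\theta)\mapsto(u(y),\theta,y)$.

**Lemma 5.2.1.** *Potentials correspond bijectively to pairs $(\mathcal W,S')$ such that:*

1. *$\mathcal W\subset\mathcal Y\times\mathfrak h[1]$ is a subbundle over $\mathcal Y$ whose fibres are cosets of $\mathfrak k[1]$;*
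2. *$S'\in\mathcal O^{n+1}(\mathcal W)$ satisfies $\iota_\kappa S'=\nu^{\mathcal Y}_\kappa$ for $\kappa\in\mathfrak k$, and vanishes on $\mathcal U=\mathcal W|_{\mathcal L_o}$;*
3. *$(\mathcal W,S')$ is $K$-invariant and involutive in $\mathcal D\times\overline{\mathcal Y}$.*

*Proof.* Let $S$ be fibrewise affine. The fibre $\mathcal S_y$ is a coset of $\mathrm{ann}(\mathfrak k)[n]$. Hence the $\theta$ for which $S(y,\mu)+\Phi(\theta,\mu)$ is independent of $\mu\in\mathcal S_y$ form a coset $\mathcal W_y$ of $\mathfrak k[1]$. Let $S'(y,\theta)$ be the common value. Then $\iota_\kappa S'=\mu_\kappa=\nu^{\mathcal Y}_\kappa$.

Conversely, the equation $\iota_\kappa S'=\nu^{\mathcal Y}_\kappa$ makes $S=S'-\Phi$ independent of $\theta\in\mathcal W_y$. The two constructions are inverse to each other.

The vanishing conditions correspond on setting $\mu=0$, and the conditions on the $K$-action correspond by (4.4).

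It remains to compare involutivity. The Lagrangian $N(\mathcal S,S)$ submerses onto $\mathcal S\times_{\mathcal Y}\mathcal W$. Indeed, along the fibres of $\mathcal S$ its defining equation says $\theta\in\mathcal W_y$, and the rest of the equation determines the covector on $\mathcal Y$. On this Lagrangian the Liouville form of $\mathcal D\times\overline{\mathcal Y}$ is $dS+d\Phi=dS'$, by (4.1). Hence $N(\mathcal S,S)\subset N(\mathcal W,S')$, and equality holds by dimension. The two doubles coincide, so the involutivity conditions are the same. ∎

**Definition 5.2.2.** A *model* is a Manin pair $(\mathcal N,\mathcal U)$ over a point, with an action of $K$ by automorphisms, together with:

1. an equivariant Poisson Q-map $f:\mathcal N\to\mathcal D$;
2. *generators* $b_\kappa\in\mathcal O^{n-1}(\mathcal N)$, linear and equivariant in $\kappa\in\mathfrak k$, such that
$$b_\kappa|_{\mathcal U}=0,\qquad\{b_\kappa,b_{\kappa'}\}=0,\qquad X_{Qb_\kappa}=\kappa_{\mathcal N},\qquad\{b_\kappa,f^*\varphi\}=f^*\iota_\kappa\varphi.$$

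**Proposition 5.2.3.** *Fibre data with a potential correspond bijectively, up to isomorphism, to models.*

*Proof.* Start with a model. Since $\{b_\kappa,f^*\theta\}=\kappa$, the set $\mathcal W=\{b=0\}$ is a coisotropic submanifold, on which the $X_{b_\kappa}$ generate a free action of $\mathfrak k[1]$. Let $r:\mathcal W\to\mathcal Y$ be the quotient. The Lagrangian $\mathcal U\subset\mathcal W$ is the preimage of a Lagrangian $\mathcal L_o$. The $K$-action and the map $\mathrm{pr}_{\mathcal G}\circ f$ descend to $\mathcal Y$, giving a fibre datum.

The map $(r,f^*\theta)$ embeds $\mathcal W$ as in Lemma 5.2.1(1), so $\mathcal W$ is a slice for $f$. Put $S'=\Theta|_{\mathcal W}$. Then $(\mathcal W,S')$ is $K$-invariant, and it is involutive by Lemma 3.2.3. The function $S'$ vanishes on $\mathcal U$. Finally, $\{b_\kappa,\Theta\}=Qb_\kappa$ is the moment map of $\mathcal N$, so $\iota_\kappa S'=\nu^{\mathcal Y}_\kappa$. Lemma 5.2.1 now gives a potential.

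Conversely, start with a fibre datum and a pair $(\mathcal W,S')$. By (3.3), $\mathcal W$ is coisotropic in $\mathcal D\times\overline{\mathcal Y}$. Let $\mathcal R$ be its realization.

Since $\mathcal Y$ is symplectic, the Hamiltonian vector fields of $\mathcal O(\mathcal Y)$ span an involutive complement to the fibres of $\mathcal R\to\overline{\mathcal Y}$. By (F2) we get a splitting $\mathcal R=\mathcal N\times\overline{\mathcal Y}$, where $\mathcal O(\mathcal N)$ is the commutant of $\mathcal O(\mathcal Y)$. The map to $\mathcal D$ factors through a Poisson map $f:\mathcal N\to\mathcal D$. By Proposition 3.1.2(1), $K$ acts on $\mathcal N$ and $f$ is equivariant.

The Lagrangian $\mathcal W\subset\mathcal N\times\overline{\mathcal Y}$ submerses onto $\mathcal Y$. It therefore embeds in $\mathcal N$ as a coisotropic submanifold with reduction $\mathcal Y$. Hence $\mathcal U$ is a $K$-invariant Lagrangian in $\mathcal N$.

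Extend $S'$ to $\tilde S$ on $\mathcal D\times\overline{\mathcal Y}$. The Poisson vector fields $V=Q_{\mathcal D}-X_{\tilde S}$ and $\iota_\kappa$ are tangent to $\mathcal W$. Using Proposition 3.1.2(2), and pulling $\tilde S$ back to $\mathcal R$, define
$$\Theta=\tilde S+F_V,\qquad b_\kappa=F_{\iota_\kappa}.$$
Their Hamiltonian vector fields cover $(Q_{\mathcal D},0)$ and $(\iota_\kappa,0)$, so these are functions on $\mathcal N$. They vanish on $\mathcal U$, and $\Theta|_{\mathcal W}=S'$. Now consider
$$\{\Theta,\Theta\},\quad k\cdot\Theta-\Theta,\quad\{b_\kappa,b_{\kappa'}\},\quad k\cdot b_\kappa-b_{\mathrm{Ad}_k\kappa},\quad\{\Theta,b_\kappa\}-\nu^{\mathcal N}_\kappa.$$
Each commutes with $f^*\mathcal O(\mathcal D)$, by the axioms of a triple. Each vanishes on $\mathcal W$: for the first this is Lemma 3.2.3, for the last it is the equation $\iota_\kappa S'=\nu_\kappa^{\mathcal Y}$, and the others follow because $\mathcal W$ is coisotropic and $(\mathcal W,S')$ is invariant. By Proposition 3.1.2(2), all five are zero. We have obtained a model, and $\mathcal W=\{b=0\}$ by dimension.

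For any model, $\mathcal N\times\overline{\mathcal Y}$ is a realization of its $\mathcal W$. The uniqueness statements in Proposition 3.1.2 therefore show that the two constructions are inverse to each other. ∎

## 5.3 The Classification

**Theorem 5.3.1.** *Let $(\mathcal A,\mathcal E)$ be a Dirac Lie group of degree $n$, with triple $(\mathcal D,\mathcal G,\mathfrak h)$. Its Dirac modules over $H/K$ are classified by the models of Definition 5.2.2.*

*Proof.* Combine Propositions 4.2.2, 5.1.2 and 5.2.3. ∎

**Theorem 5.3.2.** *The Dirac homogeneous spaces of $(\mathcal A,\mathcal E)$ over $H/K$ are classified by the $K$-invariant coisotropic Q-submanifolds $\mathcal C\subset\mathcal D$ such that*
$$T_0\mathcal C\cap\mathfrak h[1]=\mathfrak k[1],\qquad\iota_\kappa\text{ is tangent to }\mathcal C\text{ for all }\kappa\in\mathfrak k.$$
*The submanifold attached to $(\mathcal P,\mathcal L)$ is*
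$$\mathcal C=\{(J(y),\theta)\in\mathcal G\times\mathfrak h[1]:\ y\in\mathcal L_o,\ \theta\bmod\mathfrak k[1]=\mathsf a(y)\}.\tag{5.2}$$

*Proof.* Consider the model of a Dirac module. The map $f|_{\mathcal U}$ covers $u|_{\mathcal L_o}$, and sends each fibre of $\mathcal U\to\mathcal L_o$ isomorphically to a coset of $\mathfrak k[1]$. Hence $u|_{\mathcal L_o}$ is an immersion if and only if $f|_{\mathcal U}$ is an embedding whose image $\mathcal C$ satisfies $T_0\mathcal C\cap\mathfrak h[1]=\mathfrak k[1]$.

In this case $\mathcal C$ is coisotropic, being the image of a Lagrangian under a Poisson map. It is preserved by $Q_{\mathcal D}$, $K$ and the $\iota_\kappa$, because $\mathcal U$ is preserved by $Q$, $K$ and the $X_{b_\kappa}$. Formula (5.2) follows from (2.1) and the definition of $\mathcal W$.

Moreover $(\mathcal N,f)$ is a realization of $\mathcal C$, with $\Theta=F_{Q_{\mathcal D}}$ and $b_\kappa=F_{\iota_\kappa}$. By Proposition 3.1.2, $\mathcal C$ determines the model up to a unique isomorphism.

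Conversely, given $\mathcal C$, take its realization with the lifted $K$-action. Put $\mathcal U=\mathcal C$, and define $\Theta$ and $b_\kappa$ by the same formulas. The five functions listed in the proof of Proposition 5.2.3 vanish on the Lagrangian $\mathcal C$ and commute with $f^*\mathcal O(\mathcal D)$, so they are zero. This gives a model with $f(\mathcal U)=\mathcal C$. ∎

These arguments classify the $(\mathcal A_0,H)$-modules of any triple, whether or not it is known to come from a Dirac Lie group. We use this to show that it always does.

**Theorem 5.3.3.** *Every Dirac Manin triple of degree $n$ is the triple of a Dirac Lie group, unique up to isomorphism.*

*Proof.* Reversing the bracket of $\mathcal D$ changes the signs of the last two types of monomial in (4.3). Hence the triple $\mathcal D\times\overline{\mathcal D}$ for $H\times H$ has unit space $\mathcal A_0\times\overline{\mathcal A}_0$, with moment map $-\mu$ and cocycle $-c_h$ on the second factor.

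*Existence.* Apply Theorem 5.3.2 to the diagonal subgroup of $H\times H$ and the diagonal $\mathcal C\subset\mathcal D\times\overline{\mathcal D}$. We obtain a Manin pair $(\mathcal A,\mathcal E)$ over $H$, with left and right $H$-actions and a map $J=(\mathsf t,\mathsf s)$.

By (5.1), $J$ maps the Lagrangian $\mathcal E_e+\mathfrak h^*[n]$ isomorphically onto the diagonal of $\mathcal A_0\times\overline{\mathcal A}_0$. This defines elements $1_z$, with $h1_zh^{-1}=1_{hz}$. By (5.2) the anchor vanishes on $\mathcal E_e$, so $\Theta(1_z)=0$. The maps $\mathsf s$ and $\mathsf t$ have a section and are equivariant, so they are submersions.

These are the properties used to construct $m$ in Step 2 of Proposition 4.2.2. Taking $\mathcal P=\mathcal A$ there gives a multiplication with left units $1_z$, for which $\omega$ and $\Theta$ are additive and $\mathsf p$ is a homomorphism. We have $\mathsf s(gg')=\mathsf s(g')$, because $\mathsf s(g')$ is basic. Uniqueness of the basic retraction gives $g(g'h^{-1})=(gg')h^{-1}$. Associativity now follows as in Step 2.

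The map $g\mapsto g1_{\mathsf s(g)}$ is symplectic and is the identity on the body, so it is invertible. It is also idempotent, and hence is the identity.

Next consider the map $(g,g')\mapsto(gg',g')$, from composable pairs to pairs with equal source. Its differential over $(e,e)$ is invertible, by the unit laws and linearity. By equivariance and (F1), it is an isomorphism. Hence inverses exist, and $\mathcal A$ is a symplectic Q-groupoid. The submanifold $\mathcal E=H\cdot\mathcal E_e$ is a vacant subgroupoid. Since $b(h,z)=h1_z$, the unit space is the given one.

*Uniqueness.* Any Dirac Lie group with the given triple is an $(\mathcal A_0\times\overline{\mathcal A}_0,H\times H)$-module, with $J=(\mathsf t,\mathsf s)$. It is homogeneous. Since $\Theta$ vanishes on the units, the anchor vanishes on $\mathcal E_e$, so (5.2) is the diagonal. This determines the module, and hence the units. The multiplication is then determined by the uniqueness in Step 2 of Proposition 4.2.2. ∎

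## 5.4 Examples

*Example 5.4.1.* **Degree 2.** Here $H$ is an ordinary Lie group and $\mathcal D=\mathfrak d[1]$. The vector field $Q$ is a Lie bracket on $\mathfrak d$, the Poisson bracket is an invariant element $\beta\in S^2\mathfrak d$, and $\iota$ is an inclusion $\mathfrak h\subset\mathfrak d$. Submanifolds are subspaces $\mathfrak c$, and tangency of the $\iota_\kappa$ says $\mathfrak k\subset\mathfrak c$. So Theorem 5.3.2 becomes Robinson's theorem, and the models of Theorem 5.3.1 become Meinrenken's data.

*Example 5.4.2.* **Higher Cartan–Dirac structures.** Suppose $\mathfrak h$ has a nondegenerate, graded symmetric, $H$-invariant pairing between components whose degrees add up to $2-n$. An instance is $H=G\ltimes\mathfrak g^*[n-2]$. Then $\mathfrak h[1]$ is a symplectic Q-manifold of degree $n$.

Take $\mathcal D=\overline{\mathfrak h[1]}\times\mathfrak h[1]$, let $\mathcal G$ be the diagonal, and let $H$ and $\iota$ act on the second factor. Theorem 5.3.3 gives a Dirac Lie group of degree $n$, which for $n=2$ is the Cartan–Dirac structure.

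*Example 5.4.3.* **Relative cocycles.** Let $n\ge3$, and let $H$ be an ordinary Lie group. Let $\mathfrak d=\mathfrak g\oplus\mathfrak h$ be an $H$-equivariant Lie algebra triple, as in [Rob], and let $\phi\in(\wedge^{n+1}(\mathfrak d/\mathfrak h)^*)^H$ be a cocycle.

Take $\mathcal D=T^*[n]\mathfrak d[1]$, with the Hamiltonian whose value on the graph of the differential of $\psi$ is $d_{CE}\psi-\phi$. Let $H$ and $\iota$ act by cotangent lifts, and let $\mathcal G$ be the part of $\mathcal D$ over $\mathfrak g[1]$. This is a Dirac Manin triple.

The degree $1$ coordinates of $\mathcal D$ are those of $\mathfrak d[1]$. Hence every Lagrangian $\mathcal C$ submerses onto a subspace $\mathfrak c[1]$, and has the form $N(\mathfrak c[1],\psi)$ for a unique $\psi\in\wedge^n\mathfrak c^*$. The conditions of Theorem 5.3.2 say that $\mathfrak c$ is a $K$-invariant subalgebra and
$$\mathfrak c\cap\mathfrak h=\mathfrak k,\qquad\psi\in(\wedge^n(\mathfrak c/\mathfrak k)^*)^K,\qquad d_{CE}\psi=\phi|_{\mathfrak c}.$$
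Thus such a subalgebra underlies a homogeneous space with Lagrangian $\mathcal C$ exactly when $[\phi|_{\mathfrak c}]$ vanishes in $H^{n+1}(\mathfrak c,K)$. These spaces then form an affine space over the relative $n$-cocycles.

Here the tangency condition is $\iota_\kappa\psi=0$, and it does not follow from the other conditions. Take $n=3$, $\mathfrak g=0$, $\phi=0$ and $K=H=SU(2)$, with $\psi$ the Cartan 3-cocycle. Then $\mathcal C=N(\mathfrak h[1],\psi)$ satisfies every condition of Theorem 5.3.2 except tangency.

## 5.5 General Actions

Lemma 3.2.3 uses neither vacancy nor the assumption that the base is a group, and it is valid for $n=1$. It yields a classification for arbitrary groupoids. Here the underlying Hamiltonian space is taken as given, just as $H/K$ is given in Drinfeld's theorem.

**Theorem 5.5.1.** *Let $\mathcal A$ be any symplectic Q-groupoid of degree $n\ge1$, and let $\mathcal P$ be a Hamiltonian space. Let $\mathcal S\to\mathcal Y$ be a slice for $J$ whose body meets every orbit in the body of $\mathcal P$. Then $\Theta\mapsto\Theta|_{\mathcal S}$ is a bijection from module structures on $\mathcal P$ to functions $S\in\mathcal O^{n+1}(\mathcal S)$ such that:*

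1. *$S(gx)=\Theta(g)+S(x)$ whenever $x$ and $gx$ lie in $\mathcal S$;*
2. *$N(\mathcal S,S)$ is a Q-submanifold of the double of $\mathcal A_0\times\overline{\mathcal Y}$.*

*Proof.* Consider the action map $\mathcal A\times_{\mathcal A_0}\mathcal S\to\mathcal P$. It takes $(X_{\mathsf t^*\varphi},0)$ to $X_{J^*\varphi}$, so it is a submersion along the units. Translating by local bisections shows that it is a submersion everywhere. It is surjective by hypothesis.

Condition 1 says that $\Theta(g)+S(x)$ descends along this map. Hence the functions satisfying condition 1 correspond bijectively to functions $\Theta$ on $\mathcal P$ satisfying (2.3). For such a function, (2.4) gives (3.4) for all $\varphi$, and shows that $\{\Theta,\Theta\}$ vanishes if and only if it vanishes on $\mathcal S$. By Lemma 3.2.3, this is condition 2. ∎

Following [Me2], a *homotopy Poisson structure of degree $n$* on $M$ is a symplectic Q-structure on $T^*[n]M$. A group $H$ is homotopy Poisson if $T^*[n]H\rightrightarrows\mathfrak h^*[n]$ is a symplectic Q-groupoid, and an action on $M$ is homotopy Poisson if $T^*[n]M$ is a module.

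The double of $\mathfrak h^*[n]$ is $\mathcal Z=\mathfrak h^*[n]\times\mathfrak h[1]$. The group acts on it by $dS\mapsto d(h\cdot S-c_h)$. Here $c_h$ is the restriction of $\Theta$ to $T^*_{h^{-1}}[n]H$, which we identify with $\mathfrak h^*[n]$ by the source map.

**Corollary 5.5.2.** *Let $H$ be a homotopy Poisson Lie group of degree $n\ge1$ and height less than $n$. The homotopy Poisson homogeneous structures on $H/K$ are classified by the Lagrangian Q-submanifolds $\Lambda\subset\mathcal Z$ that are invariant under $K$ and under translation by $\mathfrak k[1]$, and satisfy $T_0\Lambda\cap\mathfrak h[1]=\mathfrak k[1]$.*

*Proof.* Apply Theorem 5.5.1 to the cotangent fibre $\mathcal S=\mathrm{ann}(\mathfrak k)[n]$ at $o$, with $\mathcal Y$ a point.

By (F3), a Lagrangian is invariant under $\mathfrak k[1]$ exactly when it lies over $\mathcal S$. The condition on $T_0\Lambda$ then says that it submerses onto $\mathcal S$. Such Lagrangians are precisely those of the form $N(\mathcal S,S)$, where $S$ is the primitive of the Liouville form.

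Condition 1 of the theorem reads $k\cdot S=S+c_k$. Invariance of $\Lambda$ under $K$ is the same equation up to the constant $c_k(0)$. But $h\mapsto c_h(0)$ is a homomorphism $H\to\mathbb R[n+1]$ whose differential vanishes for degree reasons, so it is zero. ∎

For $n=1$, this is Drinfeld's theorem.
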